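\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$\medskip}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\begin{center}
{\bf \Large Dixon's Theorem for Hypermaps and Maps of Every Genus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dixon's theorem says that almost every hypermap with $n$ darts generates the alternating or the symmetric group. It gives no information on hypermaps whose genus is far from $n/2$, since these are very rare. We estimate the probability of this event when the numbers $v,h,f$ of vertices, hyper-edges and faces are all prescribed. Uniformly in these numbers it equals $\prod_{p\mid n}(1-p^{-m})$, up to an error at most $n^{-1+o(1)}$, where $m=n-\max(v,h,f)$. The probability of failure is exponentially small in $m$. For maps with $n$ edges the answer is $1-2^{-m}+o(1)$, where $m=n+1-\max(v,f)$. In particular, in every genus from zero to the maximum, all but an exponentially small fraction of hypermaps and of maps have alternating or symmetric group.
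\end{abstract}

\section*{Introduction}

A hypermap is a pair of permutations generating a transitive group. It describes a bipartite graph drawn on an orientable surface \cite{walsh}, or a covering of the sphere branched over three points. Its genus is read from the numbers of cycles of the two permutations and of their quotient. Hypermaps are easy to count when the genus is ignored. Ossona de Mendez and Rosenstiehl \cite{omr} encoded them by indecomposable permutations. Cori \cite{cori} used this encoding to count them by vertices and hyper-edges, and to recover Dixon's expansion \cite{dixon2} of the probability of transitivity.

Transitivity is the first half of an older problem: which group do two random permutations generate? Dixon \cite{dixon1} proved Netto's conjecture that it is almost always $A_n$ or $S_n$, and Babai \cite{babai} found the order of the error. Liebeck and Shalev \cite{lsh} obtained analogues for Fuchsian groups. Eberhard and Garzoni \cite{eg} prescribed the cycle types of the two generators, leaving their product free.

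Most hypermaps have genus $n/2-O(\log n)$. The planar ones, for instance, number about $8^n$ out of about $n\cdot n!$, so Dixon's theorem says nothing about them. For bounded genus the possible primitive groups are severely restricted \cite{gt,fm}. Those restrictions do not say how many hypermaps are imprimitive, and this is the main difficulty here.

\bigskip

In this paper we solve Netto's problem with all three numbers of cycles prescribed, and with no restriction on these numbers (Theorem~\ref{thHyp}). Dixon's conclusion holds as soon as each of the three permutations needs many transpositions to be written. Otherwise the only obstruction that matters is a congruence, and the probability is an Euler product. Theorem~\ref{thMap} is the corresponding result for maps. We do not treat three fully prescribed cycle types; that question contains the Hurwitz existence problem for three branch points.

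The proof does not use an asymptotic formula for the number of hypermaps. When there are few cycles we count coverings directly. When there are many, a typical hypermap has many leaves. We remove them, put them back at random, and show that a system of blocks imposes many equations on their positions. The primitive case uses known consequences of the classification of finite simple groups.

Section 1 contains the definitions and the facts on primitive groups. In Section 2 we count coverings. Section 3 deals with leaves and ends with the main theorem. Section 4 is devoted to maps, and in Section 5 only the genus is prescribed.

\section{Hypermaps and their groups}

Throughout, $c$ and $C$ denote positive constants which may change from line to line. They are absolute, or depend only on parameters that have been fixed. In the proofs we may assume that $n$ is large.

\subsection{Definitions}

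\begin{Definition}
A {\em hypermap} is a pair $(\sigma,\alpha)$ of permutations of a set of $n$ {\em darts} generating a transitive group. It is {\em giant} if this group contains the alternating group on the darts.
\end{Definition}

The cycles of $\sigma$, $\alpha$ and $\alpha^{-1}\sigma$ are the {\em vertices}, {\em hyper-edges} and {\em faces}. Their numbers form the {\em type} $(v,h,f)$, and the genus $g$ is given by
$$v+h+f=n+2-2g .$$
We choose hypermaps uniformly among those of a given type on $\{1,\dots,n\}$. A {\em rooted} hypermap is a hypermap with a marked dart, up to isomorphism. It has $(n-1)!$ labellings with the root labelled $n$ \cite{cori}, so we may equally choose among rooted hypermaps.

Replacing $(\sigma,\alpha)$ by $(\alpha,\sigma)$ exchanges $v$ and $h$. Replacing it by $(\alpha^{-1}\sigma,\alpha^{-1})$ exchanges $v$ and $f$. Neither operation changes the group, so the three numbers play the same role.

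A {\em map} with $n$ edges is a hypermap on $2n$ darts in which $\alpha$ is a fixed point free involution. Its type is $(v,f)$, and $v+f=n+2-2g$.

\subsection{Quotients}

Suppose that the group preserves a partition of the darts into $b\ge2$ blocks of size $a\ge 2$. The induced permutations $(\bar\sigma,\bar\alpha)$ form a hypermap on $b$ darts, called a {\em quotient}. We write $\bar x$ for the block of $x$, and $\bar g$ for the genus of the quotient. A hypermap is imprimitive exactly when it has a quotient.

Over each vertex, hyper-edge or face of the quotient lie at most $a$ cycles. Let $R$ be the sum of the deficits. Euler's formula gives $R=2g-2-a(2\bar g-2)$, hence
\begin{equation}\label{rh}
2\bar g\le 2+2g/a,\qquad R\le 2g+2a .
\end{equation}
A cycle of $\sigma$ of length $j$ over a fixed point of $\bar\sigma$ contributes $j-1$ to $R$. Therefore
\begin{equation}\label{coll}
\#\{x:\ \sigma x\ne x,\ \bar\sigma\bar x=\bar x\}\ \le\ 2R\ \le\ 4g+4a .
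\end{equation}

\subsection{Primitive groups}

We use three known results on a primitive group $G\le S_n$ not containing $A_n$.
\begin{itemize}
\item Its order is at most $50\,n^{\sqrt n}$ \cite{maroti}.
\item Up to conjugacy there are at most $n^{C\log n}$ such groups \cite{ps}.
\item Every element other than the identity moves at least $2(\sqrt n-1)$ points. If one of them moves fewer than $n/3$ points, then $G$ lies in a group $W=S_r\wr S_u$ acting on the $u$-tuples of $j$-subsets of an $r$-set, where $n=\binom rj^u$, $j\le r/2$ and $ju\ge2$ \cite{lsx}.
\end{itemize}

\begin{propo}\label{prim}
For large $n$, at most $\exp(3\sqrt n\log n)$ rooted hypermaps with $n$ darts are primitive and not giant. At most $\exp(n^{2/5})$ of them have $\sigma\neq 1$ moving at most $20\sqrt n$ darts.
\end{propo}

\begin{proof}
For the first bound choose a conjugacy class of groups, two elements of the group and a root.

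For the second, the group lies in one of polynomially many groups $W$. If $ju\ge3$, then $r\le Cn^{1/3}$ and $\log|W|\le Cn^{1/3}\log^2n$, which suffices. Otherwise $W$ is $S_r$ acting on pairs, or $S_r\wr S_2$, and $r$ has order $\sqrt n$. An element of $W$ moving at most $20\sqrt n$ darts then lies in $S_r$ or $S_r\times S_r$, and moves boundedly many points in each factor. So there are $n^{C}$ choices for $\sigma$. The element $\alpha$ may be taken up to conjugacy in $W$, in $\exp(O(\sqrt r))$ ways.
\end{proof}

\section{Counting coverings}

This section treats hypermaps with $n$ darts and maps with $n$ edges together. Let $N$ be the number of darts, so that $N=n$ or $N=2n$. Put $V=n+2-2g$. This is $v+h+f$ for hypermaps and $v+f$ for maps.

\subsection{Two bounds}

\begin{Lemma}\label{lower}
Every type of genus $g$ contains at least $cn^{-2}N^{2g}e^{-n}$ rooted hypermaps, or rooted maps.
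\end{Lemma}

\begin{proof}
There are $(2g)!/(g+1)$ rooted hypermaps of genus $g$ and type $(1,1,1)$ \cite{boccara}. Inserting a fixed point of $\sigma$ just after the root, in its cycle of $\alpha$, is an injection which increases $v$ by one and preserves $h$ and $f$. By symmetry we reach every type of genus $g$.

There are $(4g)!/(4^g(2g+1)!)\ge cn^{-2}4^g(2g)!$ rooted maps of genus $g$ and type $(1,1)$ \cite{wl}. To these we add pendant edges and loops next to the root. In both cases we conclude with $(2g)!\ge n^{2g}e^{-n}$.
\end{proof}

\begin{Lemma}\label{upper}
Let $Q$ be a rooted hypermap with $b\ge1$ darts, and let $N=ab$. The number of rooted hypermaps, or rooted maps, of genus $g$ which project onto $Q$ is at most
$$a^{2g}e^{-n}(ea)^b(Cn/V)^{2V}.$$
In particular there are at most $C^nN^{2g}$ rooted hypermaps, or rooted maps, of genus $g$.
\end{Lemma}

\begin{proof}
We use the usual decomposition along a dual spanning tree. Form the graph whose nodes are the darts, with arcs $x\to\sigma x$ and $x\to\alpha x$. Around each node order the ends of the arcs as follows: incoming $\sigma$, outgoing $\sigma$, outgoing $\alpha$, incoming $\alpha$. For a map, use a single undirected $\alpha$-edge in place of two opposite arcs. This embedded graph has $V$ faces.

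Cut the $V-1$ arcs of a spanning tree of the dual, keeping their ends. For a map we can cut only $\sigma$-arcs, because $\sigma$ and $\alpha\sigma$ generate a transitive group. One face remains, and the cut arcs form a noncrossing matching of the ends around it. They can be restored in at most $4^{V-1}$ ways.

Label each fibre over $Q$ by $1,\dots,a$. The ends of the cut arcs can be chosen in at most $\binom{2N}{V-1}^2$ ways. A bijection between two fibres with $j$ cut arcs can then be chosen in $(a-j)!\le a!\,(e/a)^j$ ways. For a hypermap there are $2b$ such bijections. For a map there are $b$, and at most $(a!)^{b/2}$ choices of $\alpha$.

Each rooted covering has at least $(a!)^b/a$ distinct labellings. Their number is thus at most
$$a\,(a!)^{n/a}\,(4e/a)^{V-1}\binom{2N}{V-1}^2 .$$
Now use $a!\le ea(a/e)^a$, $n/a\le b$ and $n+2-V=2g$. The last assertion is the case $b=1$, since $(Cn/V)^{2V}$ is at most exponential in $n$.
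\end{proof}

\subsection{Quotients in high genus}

\begin{propo}\label{high}
The following hold for a random hypermap or map of a given type.
\begin{enumerate}
\item There is an absolute $\varepsilon_0>0$ such that, if $V\le\varepsilon_0n$, it is giant with probability at least $1-Ce^{-cn}$.
\item For fixed $\gamma>0$ and $g\ge\gamma n$, it has a quotient with $b\ge\sqrt n$ with probability at most $Ce^{-n}$.
\end{enumerate}
\end{propo}

\begin{proof}
By (\ref{rh}) and Lemma~\ref{upper}, there are at most $C^b\,b^{2g/a}\le C^bb^g$ possible rooted quotients with $b$ darts. By Lemmas~\ref{lower} and~\ref{upper}, the probability of having one is at most
$$Cn^2\,b^{-g}\,(CN/b)^b\,(Cn/V)^{2V}.$$
The last two factors are at most exponential in $n$. This proves the second statement.

For the first, we have $g\ge n/3$ and may choose $\varepsilon_0$ so that $(Cn/V)^{2V}\le2^{g/2}$. For $2\le b\le\sqrt n$ the displayed bound is then at most $2^{-g/2}e^{o(n)}$. Larger $b$ are covered by the second statement. Primitive groups are excluded by Proposition~\ref{prim} and Lemma~\ref{lower}.
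\end{proof}

\section{Cores and leaves}

We return to hypermaps. In this section $v\ge h,f$, and $m=n-v\ge1$.

\subsection{The decomposition}

A {\em leaf} is a fixed point of $\sigma$. Deleting the leaves from their cycles of $\alpha$ gives a hypermap $(\sigma,\alpha_0)$, the {\em core}. If it has $s$ darts, its type is $(s-m,h,f)$, and
$$m+1\le s\le 2m .$$
For a dart $x$ of the core let $\ell(x)$ be the number of leaves between $x$ and $\alpha_0x$. Thus $\alpha_0x=\alpha^{\ell(x)+1}x$.

Relabel the core by $1,\dots,s$ in increasing order. Each labelled core, together with each vector $\ell\ge0$ of sum $n-s$, comes from $n!/s!$ labelled hypermaps. Hence, {\em given the core, $\ell$ is uniform among the vectors of sum $n-s$}. Also, if $\rho_s$ is the number of rooted cores with $s$ darts, then the number of rooted hypermaps with $n-s$ leaves is
\begin{equation}\label{cores}
\rho_s\binom ns .
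\end{equation}

The next lemma is an elementary instance of the bounded ratio method of map enumeration (compare \cite{bl}).

\begin{Lemma}\label{leaves}
For each $\varepsilon>0$ there is $\delta>0$ such that, if $v\ge\varepsilon n$, there are at least $\delta n$ leaves with probability at least $1-Ce^{-\delta n}$.
\end{Lemma}

\begin{proof}
Let $k=n-s\le\varepsilon n/2$. A core then has at least $\varepsilon n/4$ cycles of $\sigma$ of length at most $4/\varepsilon$. Draw it as the bipartite map whose edges are the darts and whose faces are the cycles of $\sigma$.

Each of these short faces has an edge separating it from another face. So at least $\varepsilon n/8-1$ edges of this kind are different from the root. Deleting one gives a rooted core with $s-1$ darts and type $(s-1-m,h,f)$. Conversely, an edge cutting off a short face can be inserted in at most $Cn$ ways. Hence $\rho_{s-1}\ge c\rho_s$.

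When $k$ increases by one, (\ref{cores}) is therefore multiplied by at least $c(n-k)/(k+1)$. This exceeds $e$ for $k\le2\delta n$, if $\delta$ is small.
\end{proof}

It is convenient to replace $\ell$ by independent variables.

\begin{Lemma}\label{geom}
Let $\ell$ be uniform among the vectors of $s$ nonnegative integers with sum $k$. Put $q=s/(s+k)$. Let $Y$ have independent coordinates with $\PP(Y_i=j)=q(1-q)^j$. For every set $A$,
$$\PP(\ell\in A)\le C\sqrt s\;q^{-1}\,\PP(Y\in A).$$
The factor $q^{-1}$ may be omitted if $A$ does not depend on one of the coordinates. Moreover:
\begin{enumerate}
\item $Y$ satisfies a given affine system of rank $r$ with probability at most $q^r$;
\item $Y_i$ lies in a given set without two consecutive integers with probability at most $1/(2-q)$;
\item $Y_i$ lies in a given residue class modulo $b$ with probability at most $q+1/b$.
\end{enumerate}
\end{Lemma}

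\begin{proof}
The vector $\ell$ is distributed as $Y$ conditioned on $\sum Y_i=k$. This event has probability $q\,\PP({\rm Bin}(s+k,q)=s)\ge cq/\sqrt s$. If a coordinate is not involved in $A$, it takes the value required by the sum with probability at most $q$.

For (1), fix the free variables; every value of a coordinate has probability at most $q$. For (2), the set $S$ is disjoint from $S+1$, and $\PP(Y_i\in S+1)=(1-q)\PP(Y_i\in S)$. For (3), each value in the class, other than the first, is no more likely than any of the $b-1$ preceding integers.
\end{proof}

In the next two subsections the core is fixed and $q=s/n$. Consider the connected graph whose nodes are the vertices of the core, with an arc from the vertex of $x$ to that of $\alpha_0x$ for each $x$. Fix a spanning tree. The $m+1$ darts whose arcs are outside the tree will be called {\em free}.

\subsection{Cyclic quotients}

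A quotient is {\em cyclic} if $\bar\sigma$ is the identity. For $b$ dividing $n$, let $E_b$ be the event that the darts have a colouring $\chi$ by ${\mathbb Z}/b$ with
$$\chi(\sigma x)=\chi(x),\qquad\chi(\alpha x)=\chi(x)+1 .$$
Since $\sigma\ne1$, a cyclic quotient exists exactly when $E_p$ holds for some prime $p\mid n$.

\medskip
\noindent{\bf Example.} Let $\sigma=(1,4)$ and $\alpha=(1,2,3,4,5,6)$. The core has darts $1$ and $4$, with $\ell(1)=\ell(4)=2$. The event $E_3$ holds, with blocks $\{1,4\},\{2,5\},\{3,6\}$. Moving one leaf, so that the lengths become $1$ and $3$, destroys $E_3$ and produces $E_2$. The lengths $0$ and $4$ give $S_6$.

\begin{propo}\label{cyclic}
If $q\le1-\delta$, with $\delta>0$ fixed, a cyclic quotient exists with probability at most $Ce^{-cm}$. In all cases, for $b\mid n$,
$$\PP(E_b)=b^{-m}+O(s^3/n).$$
\end{propo}

\begin{proof}
The event $E_b$ asks for a colouring of the vertices of the core with $\chi(\alpha_0x)-\chi(x)=\ell(x)+1$. The lengths on the tree determine $\chi$ up to a constant. Each free dart then gives one congruence. Summing over $x$ shows that the last congruence follows from the others, as $b\mid n$. So $E_b$ is described by $m$ congruences which omit one coordinate. By Lemma~\ref{geom}, for $b\ge2$,
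\begin{equation}\label{eb}
\PP(E_b)\le C\sqrt s\,\min\Big(\frac1{2-q},\ q+\frac1b\Big)^m .
\end{equation}

We sum this over primes $p\le n$, and may assume $m\ge2$. If $q\ge1/4$, then $m\ge n/8$ and the first term of the minimum suffices. If $q<1/4$, the primes $p>1/q$ contribute at most $C\sqrt s\,n(2q)^m\le Cs^{3/2}2^{-m}$. The others contribute at most $C\sqrt s\sum_p\min(3/4,2/p)^m$. This proves the first assertion.

For $b>n/s^2$ the second assertion follows from (\ref{eb}). Let $b\le n/s^2$. The positive integers $\ell(x)+1$ have sum $n$, and $E_b$ allows exactly $b^{s-1-m}$ vectors of residues. Each is realized $\binom M{s-1}$ times, for some $M$ between $n/b-1$ and $n/b+s-1$. Dividing by $\binom{n-1}{s-1}$ gives $\PP(E_b)=b^{-m}(1+O(s^2b/n))$.
\end{proof}

\subsection{The other quotients}

Consider a quotient which is not cyclic. Every leaf lies over a fixed point of $\bar\sigma$. Call a dart of the core {\em collapsed} if it also lies over such a point, and {\em ordinary} otherwise. The ordinary darts form a union of blocks.

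No cycle of $\bar\alpha$ consists of fixed points of $\bar\sigma$, since it would be the whole quotient. So each cycle of $\alpha$ contains an ordinary dart. Let $d(x)$ be the least $j\ge1$ such that $\alpha^jx$ is ordinary. Then
\begin{equation}\label{dconst}
d \mbox{ is constant on blocks.}
\end{equation}
Once the set $T$ of collapsed darts is known, $d(x)$ is, for $x$ in the core, the sum of $\ell(y)+1$ over $y=x,\alpha_0x,\dots$, stopping before the next ordinary dart. These $s$ forms in the variables $\ell(y)+1$ are triangular, hence linearly independent.

\begin{propo}\label{other}
Build a hypermap from the core using the independent lengths $Y$ of Lemma~\ref{geom}.
\begin{enumerate}
\item It has a noncyclic quotient with $b$ darts with probability at most $(b!)^2q^{s/2}$.
\item For a given set $T$ of $t$ darts of the core, it has a noncyclic quotient with collapsed set $T$ with probability at most $\min(q^{t/2},\ s\,q^{s/2-t})$.
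\end{enumerate}
\end{propo}

\begin{proof}
(1) Fix the quotient, labelled so that a chosen dart of the core lies over $1$. The lengths on the tree determine the images of all the darts of the core. For a free dart $x$, the length $\ell$ must satisfy two conditions: $\bar\alpha^{\ell+1}\bar x=\overline{\alpha_0x}$, and $\bar\alpha^i\bar x$ is fixed by $\bar\sigma$ for $1\le i\le\ell$. Two solutions would give a cycle of $\bar\alpha$ made of fixed points of $\bar\sigma$. So the $m+1\ge s/2$ free lengths are determined.

\smallskip
(2) The set $T$ is a union of cycles of $\sigma$, each of length at least two and each contained in a block. The equations $d(x)=d(\sigma x)$, $x\in T$, have rank at least $t/2$. This gives the first bound.

For the second, call $x$ {\em plain} if both $x$ and $\alpha_0x$ are ordinary. There are at least $s-2t$ plain darts. Condition on the lengths of all the other darts of the core. Fix an ordinary dart $x_0$, and guess another dart $x_0'$ of its block, in at most $s$ ways. We claim that these data determine, for every ordinary $x$, a dart $x'\ne x$ in the block of $x$.

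Every dart is uniquely $\alpha^jy$ with $y$ ordinary and $0\le j<d(y)$. Call $(y,j)$ its {\em position}. Darts in one block have the same $j$, and the data determine the positions of the darts of the core. Fix a path from $x_0$ to $x$ in the core, with steps $\sigma$ and $\alpha_0$. It spells a word in $\sigma,\alpha$, which we also apply to $x_0'$. The two moving darts stay distinct and in a common block. The word depends on the unknown lengths, but the position $(y',j)$ of the second dart does not:
\begin{itemize}
\item A step $\alpha_0$ which ends at an ordinary dart sends the second dart to the first ordinary dart after $y'$.
\item A step $\alpha_0$ which ends at a collapsed dart starts at a dart which is not plain. It keeps $y'$ and increases $j$ by a known amount.
\item A step $\sigma$ at an ordinary dart replaces $(y',0)$ by $(\sigma y',0)$.
\item At a step $\sigma$ from a collapsed dart we have $j\ge1$. If $y'$ is plain, the second dart is a leaf and does not move. Otherwise the known lengths tell whether it is a leaf, or which collapsed dart it is. In both cases its new position is known.
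\end{itemize}
This proves the claim.

For plain $x$ we have $d(x)=\ell(x)+1$. By (\ref{dconst}), either $\ell(x)$ has a known value, or $\ell(x)=\ell(x')$ with $x'$ plain and different from $x$. Every unknown occurs in such an equation, so the rank is at least $(s-2t)/2$. Lemma~\ref{geom} concludes the proof.
\end{proof}

\subsection{Main result}

\begin{Theorem}\label{thHyp}
Let $P$ be the probability that a uniform hypermap with $n$ darts and type $(v,h,f)$ is giant, and put $m=n-\max(v,h,f)$. There are absolute constants $c,C>0$ such that
$$1-P\le Ce^{-cm}.$$
Moreover, as $n\to\infty$, uniformly in the type,
$$\Big|\,P-\prod_{p\mid n}\big(1-p^{-m}\big)\Big|\le n^{-1+o(1)},$$
where the product is over the primes dividing $n$.
\end{Theorem}

\begin{proof}
By symmetry assume $v\ge h,f$. If $m=0$ the group is cyclic and both statements hold. Let $m\ge1$.

\smallskip
{\em The exponential bound.} We may assume $m\ge12$. By Proposition~\ref{high} we may assume $v\ge\varepsilon_0n/3$. By Lemma~\ref{leaves} we may restrict to cores with $q\le1-\delta$, where $\delta$ is absolute. Cyclic quotients are covered by Proposition~\ref{cyclic}.

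For primitive groups, condition on $s$. By (\ref{cores}) we are choosing among at least $\binom ns$ rooted hypermaps. If $s\ge20\sqrt n$, this is at least $\exp(6\sqrt n\log n)$ and at least $(1-\delta)^{-s}$. Proposition~\ref{prim} then bounds the probability of a primitive, non-giant group by $\binom ns^{-1/2}\le e^{-cs}$. If $\sqrt n\le s<20\sqrt n$, it gives $\exp(n^{2/5})/\binom ns\le e^{-s}$. If $s<\sqrt n$, there is no such group.

It remains to treat noncyclic quotients. Put $q_0=8^{-12}$. Since $\max(t/2,\,s/2-t)\ge s/6$, Lemma~\ref{geom} and Proposition~\ref{other}(2) bound their probability by
\begin{equation}\label{smallq}
Cs^{3/2}\,2^s\,q^{s/6-1}.
\end{equation}
For $q\le q_0$ and $s\ge12$ this is at most $Ce^{-s}$.

Now let $q_0\le q\le1-\delta$, so that $s\ge q_0n$. We distinguish three kinds of quotients.
\begin{itemize}
\item Those with $b\le n/\log^2n$. By Proposition~\ref{other}(1), their probability is at most $e^{o(n)}(1-\delta)^{s/2}$.
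\item Those with at most $\gamma n$ collapsed darts. By Proposition~\ref{other}(2), their probability is at most
$$Cn^{3/2}(1-\delta)^{s/2-\gamma n}\sum_{t\le\gamma n}\binom nt .$$
This is exponentially small for a small absolute $\gamma>0$.
\item The remaining ones have $a\le\log^2n$ and more than $\gamma n$ collapsed darts. By (\ref{coll}) they occur only if $g\ge\gamma n/5$. Proposition~\ref{high}(2), applied without conditioning on the core, bounds their total probability by $Ce^{-n}$.
\end{itemize}

{\em The Euler product.} If $m\ge C_1\log n$ with $C_1$ large, both $P$ and the product are $1-O(1/n)$. Otherwise $s=O(\log n)$, so every primitive group is giant. Fix the core.

Noncyclic quotients have probability $O(1/n)$. For $s\ge18$ this follows from (\ref{smallq}). For $s<18$, such a quotient imposes one of boundedly many equations $d(x)=d(x')$. Each is a nonzero homogeneous equation in the numbers $\ell(y)+1$, whose sum is $n$. It has $O(n^{s-2})$ solutions out of $\binom{n-1}{s-1}$.

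For squarefree $b$, the event $E_b$ is the intersection of the events $E_p$ with $p\mid b$. Inclusion and exclusion, with Proposition~\ref{cyclic}, gives
$$P=\sum_{b\mid n}\mu(b)\big(b^{-m}+O(s^3/n)\big)+O(1/n).$$
The result follows because $n$ has $n^{o(1)}$ divisors.
\end{proof}

\noindent{\bf Remark.} The type decides which of the two giant groups occurs. It is $A_n$ when $v\equiv h\equiv n\pmod 2$, and $S_n$ otherwise.

\section{Maps}

A map with at least two edges is bipartite exactly when it has the map with a single edge and two vertices as a quotient. We show that this quotient takes the place of the cyclic ones.

\begin{Theorem}\label{thMap}
Let $P'$ be the probability that a uniform map with $n$ edges and type $(v,f)$ is giant, and put $m=n+1-\max(v,f)$. Then $1-P'\le Ce^{-cm}$ and, as $n\to\infty$, uniformly in the type,
$$P'=1-2^{-m}+o(1).$$
If $v\ge f$, the probability that the map is neither giant nor bipartite is at most $Ce^{-cn}$.
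\end{Theorem}

The proof occupies this section. By duality and Proposition~\ref{high} we assume $v\ge f$ and $v\ge\varepsilon_0n/2$. Then $m=n-v+1$ is the cycle rank of the graph.

\subsection{Pendant edges}

We use the standard decomposition of a map into trees and a 2-core (see for instance \cite{cms}). If $m\ge1$, repeated deletion of pendant edges leaves the 2-core, with $z$ edges say. The $2z$ trees in its corners are coded by their contour words in letters $U,D$, each followed by an extra $D$. The resulting words have length $2n$ and $n-z$ letters $U$. By the cycle lemma they form a fraction $z/n$ of all such words. If $\rho'_z$ counts the rooted 2-cores with $z$ edges, $f$ faces and genus $g$, then the number of rooted maps with this value of $z$ is
\begin{equation}\label{twocore}
\rho'_z\binom{2n}{n-z}.
\end{equation}

Suppose $n-z\le\varepsilon_0n/4$. The 2-core then has linearly many vertices of bounded degree. Contracting an edge which is not a loop at such a vertex gives $\rho'_{z-1}\ge c\rho'_z$, by the double counting of Lemma~\ref{leaves}. As in that lemma, $n-z\ge\delta n$ with probability $1-Ce^{-cn}$, for an absolute $\delta>0$.

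Given such a $z$, compare the word with $2n$ independent letters, each equal to $U$ with probability $(n-z)/2n$. This costs a polynomial factor. The same comparison applies to the Dyck word of a tree when $m=0$. Hence, with probability $1-Ce^{-cn}$, the word contains at least $cn$ disjoint factors $UUDUDD$.

Now delete the pendant edges {\em once}. This gives the {\em reduced map} $(\sigma_0,\alpha)$, with $s$ darts. Let $\ell(x)$ be the number of deleted edges between $x$ and $\sigma_0x$. Put $\ell'(x)=\ell(x)-1$ if $\sigma_0x=x$, and $\ell'(x)=\ell(x)$ otherwise. Given the reduced map, $\ell'$ is uniform among the nonnegative vectors with a fixed sum $k$.

With at most one exception, each factor $UUDUDD$ gives a dart of the reduced map with $\ell'=1$. So we may fix a reduced map with $s,k\ge cn$. Lemma~\ref{geom} applies to $\ell'$, with $c\le q\le1-c$. There are exponentially many vectors $\ell'$, so Proposition~\ref{prim} disposes of the primitive groups.

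\subsection{Quotients of maps}

In a map or a quotient of a map, call a fixed point of $\sigma$ a {\em tip}, and its image under $\alpha$ a {\em stem}. Tips lie over tips, and stems over stems. Consider a quotient other than the single edge with two vertices. By transitivity none of its darts is both a tip and a stem.

A dart of the reduced map is now {\em collapsed} if it lies over a tip or a stem, and {\em ordinary} otherwise. By (\ref{coll}) there are $t\le8g+8a$ collapsed darts. Here are the two estimates we need, for independent lengths.

\medskip
{\em A quotient with $b$ darts has probability at most $(b!)^2(2-q)^{-s/2}$.} Consider the graph whose nodes are the edges of the reduced map, with arcs $x\to\sigma_0x$. Once the quotient is fixed as in Proposition~\ref{other}, the lengths on a spanning tree determine the images of all the reduced darts. For each of the remaining $s/2+1$ darts we need $\bar\sigma^{\ell+1}\bar x=\overline{\sigma_0x}$, with $\bar\sigma^i\bar x$ a stem for $1\le i\le\ell$. Two consecutive solutions would make $\overline{\sigma_0x}$ both a stem and a tip. Now apply Lemma~\ref{geom}(2).

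\medskip
{\em A given collapsed set of size $t<s$ has probability at most $s\,q^{s/2-t}$.} Ordinary darts exist, so by transitivity no cycle of $\bar\sigma$ consists of stems. For ordinary $y$ let $d(y)$ be the least $j\ge1$ with $\sigma^jy$ ordinary. It is constant on blocks. Every dart is uniquely of one of the forms
$$\sigma^jy\quad(0\le j<d(y)),\qquad\qquad\alpha\sigma^jy\quad(1\le j<d(y)).$$
The second form is that of the darts over tips, that is, of those whose vertex has no ordinary dart.

Call $x$ plain if $x$ and $\sigma_0x$ are ordinary. Condition on the other lengths, guess $x_0'$, and follow a path in the reduced map as in Proposition~\ref{other}. The position of the second dart is again determined at each step:
\begin{itemize}
\item A step $\alpha$ sends an ordinary $y'$ to $\alpha y'$, and otherwise exchanges the two forms.
\item A step $\sigma_0$ from a dart of the first form moves to the next ordinary dart, or increases $j$ by a known amount.
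\item A step $\sigma_0$ from a dart of the second form is a single step $\sigma$, since its vertex has no stem. If $y'$ is plain, the second dart is a tip and does not move. Otherwise the known lengths tell whether it is a tip, or which reduced dart it is.
\end{itemize}
As before we obtain a system of rank at least $s/2-t$.

\medskip
The three cases in the proof of Theorem~\ref{thHyp} now apply. The first estimate handles $b\le n/\log^2n$, and the second handles $t\le\gamma n$. In the remaining case $g\ge\gamma n/9$, and Proposition~\ref{high}(2) applies. This proves the last assertion of Theorem~\ref{thMap}.

\subsection{The probability of being bipartite}

It remains to show that the map is bipartite with probability at most $Ce^{-cm}$, and that this probability tends to $2^{-m}$ for each fixed $m$. Together these give the uniform estimate.

For $m=0$ the map is a tree. For $m=1$ the 2-core is a cycle, whose length $z$ has weight $\binom{2n}{n-z}$; it is even with probability tending to $1/2$.

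Let $m\ge2$. Suppress the vertices of degree two in the 2-core, and condition on the resulting {\em kernel}. It has $\kappa$ edges, with $m\le\kappa\le3m$, and we may assume $\kappa\le(1-\delta)n$. Given $z$, the lengths of its edges form a uniform composition of $z$ into $\kappa$ positive parts. By (\ref{twocore}) the law of $z$ is proportional to
$$w_z=\binom z\kappa\binom{2n}{n-z},\qquad\mbox{and}\qquad\frac{w_{z+1}}{w_z}=\frac{z+1}{z+1-\kappa}\cdot\frac{n-z}{n+z+1}.$$
With $\eta=\delta/30$, this ratio exceeds $e$ when $z+1\le(1+2\eta)\kappa$. So $z\ge(1+\eta)\kappa$, except with probability $Ce^{-\eta\kappa}$.

Being bipartite prescribes the parities of the $m$ lengths outside a spanning tree of the kernel, in terms of the others. Ignore one of these conditions and apply Lemma~\ref{geom} with $q=\kappa/z$. This gives the bound $C\sqrt\kappa\,(2-q)^{1-m}\le Ce^{-cm}$.

Finally fix $m$. The sequence $w_z$ is log-concave, and its largest term is a vanishing fraction of its sum. Hence $z$ tends to infinity in probability, and its parity is asymptotically uniform. The vector of parities of the $\kappa$ lengths is therefore asymptotically uniform. The $m$ conditions hold with probability tending to $2^{-m}$. This completes the proof of Theorem~\ref{thMap}. \hfill$\Box$

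\section{Prescribing only the genus}

\begin{Theorem}\label{thGenus}
There are absolute constants $c,C>0$ such that, for every $n$ and every possible genus $g$, a uniform hypermap of genus $g$ with $n$ darts is giant with probability at least $1-Ce^{-cn}$. The same holds for maps with $n$ edges.
\end{Theorem}

\begin{proof}
By Theorems~\ref{thHyp} and~\ref{thMap} it suffices to show that $m\le\gamma n$ has exponentially small probability, for some absolute $\gamma>0$. Since $m\ge2g$, we may assume $2g\le\gamma n$.

A hypermap with $m\le\gamma n$ has, up to symmetry, a core with $s\le2\gamma n$ darts. By Lemma~\ref{upper} there are at most $C^ss^{2g}\le(Ce)^s(2g)!$ rooted cores of this size and genus. By (\ref{cores}) there are at most $(2g)!\,2^n$ such rooted hypermaps, if $\gamma$ is small. On the other hand, take a rooted hypermap of type $(1,1,1)$, drawn as a bipartite map, and attach any plane tree in its root corner. This gives at least $n^{-C}(2g)!\,4^{n-2g}\ge(2g)!\,3^n$ rooted hypermaps of genus $g$.

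For maps, those with $m\le1$ number $O(4^n)$. For $2\le m\le\gamma n$, count in the same way the kernels with $\kappa\le3\gamma n$ edges, and use $\sum_zw_z\le\binom n\kappa4^n$. This gives at most $(2g)!\,5^n$ rooted maps. Now attach any rooted planar map in the root corner of a map of type $(1,1)$. By Tutte's formula \cite{tutte} we obtain at least $n^{-C}(2g)!\,12^{n-2g}\ge(2g)!\,6^n$ rooted maps of genus $g$.
\end{proof}

A giant hypermap with at least four darts has no nontrivial automorphism, since its automorphisms commute with its group. Richmond and Wormald \cite{rw} proved that almost all maps on a fixed surface are asymmetric. For orientation-preserving automorphisms, we obtain this uniformly in the genus.

\begin{coro}
If there are $H_{n,g}$ rooted hypermaps with $n$ darts and genus $g$, then the number of unrooted ones is $(1+O(e^{-cn}))\,H_{n,g}/n$, uniformly in $g$. The same holds for maps with $n$ edges, with denominator $2n$.
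\end{coro}

\end{document}
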